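# A two-step proof of the optimal diversity–multiplexing tradeoff of the half-duplex multiple-relay network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oveis Gharan, Bayesteh and Khandani proved that $K$ mutually interfering half-duplex relays, amplifying and forwarding in turn for $N$ rounds, achieve diversity at least $K(1-r)-r/N$ at multiplexing gain $r$. This tends to the optimum $K(1-r)$. We give a self-contained proof in two short steps. Hadamard's inequality bounds the mutual information in terms of one random variable that depends on neither the power nor $N$. Markov's inequality for that variable then gives the theorem, together with an outage bound at finite power that is uniform in $N$.

## 1. Setting and statement

We use the model and the "switching Markovian" scheme of [1]. Logarithms are natural, $a^+=\max\{a,0\}$, and $A^*$ is the conjugate transpose of $A$.

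**The network.** A source reaches a destination through $K\ge2$ half-duplex relays, and there is no direct link. Every node has one antenna and power constraint $P\ge1$. The source has no feedback and does not know the channel gains.

The gains are constant during a frame. Relay $k$ has gain $h_k$ from the source, $g_k$ to the destination, and $c_k$ from relay $k-1$. Relay indices are read modulo $K$. The $2K$ gains $h_k,g_k$ are independent $\mathcal{CN}(0,1)$ variables. In [1], each $c_k$ is Rayleigh, or zero if that link is absent. We assume only that each $c_k$ has finite moments of all orders, so every interference graph is covered. The joint law of the gains does not depend on $P$.

**The scheme.** A frame has $M+1$ slots. In slot $m\le M$ the source sends $x_m$ and relay $m$ listens. In slot $m+1$ that relay sends a scaled copy $t_m$ of what it heard, and the destination receives $y_m$. Since $K\ge2$, no relay listens and sends at once. With $t_0=0$,

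$$
t_m=\alpha_m\,(h_mx_m+c_mt_{m-1}+n_m),\qquad y_m=g_mt_m+z_m\qquad(1\le m\le M).\tag{1}
$$

The inputs $x_m\sim\mathcal{CN}(0,P)$ and noises $n_m,z_m\sim\mathcal{CN}(0,1)$ are independent of each other and of the gains. Longer slots give independent copies of (1) with the same gains, so one symbol per slot loses no generality.

The amplification factor in [1] is

$$
\alpha_k=\min\{1,\beta_k\},\qquad \beta_k=\frac{1}{|h_k|^2+|c_k|^2+1/P}.
$$

We use only the following consequence of $P\ge1$:

$$
0<\alpha_k^{-1}\le 1+|h_k|^2+|c_k|^2.\tag{2}
$$

This also holds for any larger factor, such as $\min\{1,\sqrt{\beta_k}\}$ or the uncapped $\sqrt{\beta_k}$. All three choices have $\alpha_k^2\le\beta_k$, so they meet the relay power constraint by induction on $m$.

**Diversity.** Let $\mathcal I$ be the mutual information between $x=(x_m)$ and $y=(y_m)$ for given gains. The outage probability at rate $R$ is

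$$
p_{\rm out}=\Pr\{\mathcal I\le(M+1)R\}.
$$

As in [1], the diversity–multiplexing tradeoff of Zheng and Tse [7] is measured by the outage exponent

$$
d(r)=\lim_{P\to\infty}\frac{-\log p_{\rm out}}{\log P},\qquad R=r\log P.
$$

For $r=0$ we use a fixed positive rate, as usual. Our lower bounds on $d$ hold for the lower limit and our upper bounds for the upper limit. They match, so the limit exists.

**Theorem.** Let $M=NK$ with $N\ge1$.

**(a)** For each $0<s<1$ there is a finite constant $C_s$, independent of $N$, $P$ and $R$, such that

$$
p_{\rm out}\le C_s\left(\frac{e^{(K+1/N)R}}{P^K}\right)^{s}.\tag{3}
$$

Consequently

$$
d(r)\ge\max\{0,\;K(1-r)-r/N\}.\tag{4}
$$

**(b)** Equality holds in (4), and no protocol has diversity greater than $K(1-r)^+$. Hence the scheme attains the optimal tradeoff as $N\to\infty$.

Inequality (4) and the resulting optimality are the main theorem of [1] (Theorem 2 there).

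## 2. Previous proofs and what is new

The schedule is the sequential slotted amplify-and-forward scheme of Yang and Belfiore [6]. They proved its asymptotic optimality for isolated relays with a direct link. I know of two proofs of (4) for interfering relays.

1. **Oveis Gharan, Bayesteh and Khandani** [1], with extensions in [2], unroll (1) into a full triangular matrix of path products. They change variables to $3K$ channel exponents and discard the negative exponents. They bound the noise covariance by diagonal dominance, using $\alpha_k\le1$. Finally they estimate the joint density of the exponents and integrate over the outage region, split into a cube and $2K$ tails.

2. **Sreeram, Birenjith and Kumar** [3, 4] independently developed tools for much more general networks. After reducing to unit amplification, they prove a tail bound for polynomials in Gaussian variables and a theorem that amplified noise may be treated as white. A further theorem compares a triangular channel with its diagonal. The diagonal channel is then handled by minimizing over channel exponents. The shortest derivation of (4) that I know, by Krishnakumar, Naveen and Kumar [5, §2.2], quotes the two theorems.

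**What is new is the proof of (a).** It makes two changes.

- It never unrolls (1). Keeping the recursion as a bidiagonal matrix lets one use of Hadamard's inequality account for all the interference and accumulated noise.
- It replaces the whole high-power analysis by one use of Markov's inequality.

There are thus no channel exponents, exceptional events, density estimates, whitening theorem or optimization problem.

The proof also gives more than [1] states. The bound (3) holds at finite power, uniformly in $N$. The cap $\alpha_k\le1$, imposed in [1] to prevent noise boosting, is not needed. The inter-relay gains need be neither Rayleigh nor independent. Section 5 recovers the other theorem of [1] from the same estimate, without its assumption that the relays do not interfere.

The individual ingredients are standard. Bounding the mutual information by a signal determinant over a noise determinant is also the first estimate in [1]. The matrix form of the recursion appears in [6]. Step 2 is Chernoff's method [8], and moment bounds of this kind are used for fading channels in, for example, [9]. Part (b) is the usual cut-set argument, included for completeness.

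## 3. Proof of (a)

We use the log-determinant formula for Gaussian mutual information [10], which is how [1] defines outage. We also use three textbook facts [11]:

- $\det(X+Y)\ge\det Y$ for positive semidefinite $X$ and $Y$.
- $\det(I+AA^*)=\det(I+A^*A)$.
- Hadamard's inequality: the determinant of a positive semidefinite matrix is at most the product of its diagonal entries.

Define

$$
S=1+\sum_{k=1}^K\bigl(|h_k|^2+|g_k|^2+|c_k|^2\bigr),\qquad W=\prod_{k=1}^K\frac{S^2}{|g_kh_k|^2}.
$$

Neither depends on $P$ or $N$.

**Step 1: Hadamard's inequality.** Write (1) as

$$
Bt=Hx+n,\qquad y=Gt+z.
$$

Here $H=\operatorname{diag}(h_m)$ and $G=\operatorname{diag}(g_m)$ are $M\times M$ matrices, and $B$ is lower bidiagonal with $B_{m,m}=\alpha_m^{-1}$ and $B_{m+1,m}=-c_{m+1}$. Put $A=GB^{-1}$, so that $y=AHx+An+z$. Then

$$
e^{\mathcal I}
=\frac{\det(I+AA^*+P\,AHH^*A^*)}{\det(I+AA^*)}
\ge\frac{P^M|\det(AH)|^2}{\det(I+A^*A)}
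=\frac{P^M|\det(GH)|^2}{\det(B^*B+G^*G)}.
$$

For the last equality, multiply numerator and denominator by $|\det B|^2$ and use $AB=G$.

The $m$th diagonal entry of $B^*B+G^*G$ is at most $\alpha_m^{-2}+|c_{m+1}|^2+|g_m|^2$. By (2), this is at most

$$
(1+|h_m|^2+|c_m|^2)^2+|c_{m+1}|^2+|g_m|^2\le S^2.
$$

Hadamard's inequality therefore gives, for every $M$,

$$
e^{\mathcal I}\ge\prod_{m=1}^M\frac{P\,|g_mh_m|^2}{S^2}.\tag{5}
$$

For $M=NK$, the right side equals $(P^K/W)^N$.

**Step 2: Markov's inequality.** By Step 1, the outage event $\mathcal I\le(NK+1)R$ forces

$$
W\ge P^Ke^{-(K+1/N)R}.
$$

Markov's inequality for $W^s$ gives (3) with $C_s=\mathbb E\,W^s$.

To see that $C_s$ is finite, choose $q>1$ with $qs<1$, and let $q'=q/(q-1)$. The $2K$ variables $|g_k|^2,|h_k|^2$ are independent unit exponentials, and $S$ has finite moments of all orders. By Hölder's inequality,

$$
\mathbb E\,W^s\le\bigl(\mathbb E\,S^{2Ksq'}\bigr)^{1/q'}\left(\int_0^\infty u^{-qs}e^{-u}\,du\right)^{2K/q}<\infty .
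$$

Since $R/\log P\to r$, (3) gives $d(r)\ge s\,(K(1-r)-r/N)$. Letting $s\uparrow1$ and noting that $d(r)\ge0$ proves (4). ∎

## 4. Proof of (b)

For fixed $a,\kappa>0$, the exponential law of $|h_k|^2$ gives

$$
\Pr\{\log(1+\kappa P|h_k|^2)\le aR\}
=1-\exp\Bigl(-\frac{e^{aR}-1}{\kappa P}\Bigr)
=P^{-(1-ar)^++o(1)}.\tag{6}
$$

**The scheme.** The output depends on $x$ only through $Hx+n$. By data processing, for every $M$,

$$
\mathcal I\le\sum_{m=1}^M\log(1+P|h_m|^2).\tag{7}
$$

So outage occurs whenever $\log(1+P|h_k|^2)\le(1+1/M)R$ for all $k$. For $M=NK$, independence and (6) give

$$
d(r)\le K\bigl(1-r-r/(NK)\bigr)^+,
$$

which matches (4).

**An arbitrary protocol.** Let the source send $x\in\mathbb C^T$ with $\mathbb E\|x\|^2\le TP$, and fix the gains. Put $u_k=h_kx+n_k$, where $n_k\in\mathbb C^T$ now denotes the noise sequence at relay $k$.

Whenever relay $k$ listens, it hears the current entry of $u_k$ plus a linear combination of the other relays' transmissions. By induction on time, all relay transmissions are functions of $u=(u_1,\dots,u_K)$ and of any private randomness at the relays. Data processing and the capacity formula for a Gaussian channel with one input and $K$ outputs [10] give

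$$
I(x;y)\le I(x;u)\le T\log\Bigl(1+P\sum_{k=1}^K|h_k|^2\Bigr).
$$

Thus the outage event $I(x;y)\le TR$ occurs whenever $\log(1+KP|h_k|^2)\le R$ for all $k$. By independence and (6), the diversity is at most $K(1-r)^+$. ∎

**Remark.** Because $C_s$ does not depend on $N$, the two limits need not be taken in order. By (3), any choice $N=N(P)\to\infty$ attains exactly $K(1-r)^+$.

## 5. The other theorem of [1]

Theorem 1 of [1] concerns non-interfering relays, uncapped amplification, and a frame shorter by one slot. It has a separate proof there. It also follows from (5) and (7), with interference allowed. This section is not needed for the main theorem.

**Corollary.** Let $M=NK-1$ with $N\ge2$, and assume (2). Then

$$
d(r)=\max\Bigl\{0,\;K(1-r)-\frac1N,\;K(1-r)-\frac{Kr}{N-1}\Bigr\}.
$$

**Proof.** *Lower bound.* Since $|g_Kh_K|^2\le S^2$, (5) gives $e^{\mathcal I}\ge P^{NK-1}/W^N$. Keeping only the first $(N-1)K$ outputs leaves the system (1) with $N-1$ full rounds, so also $e^{\mathcal I}\ge(P^K/W)^{N-1}$. Hence the outage event $\mathcal I\le NKR$ forces

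$$
W\ge\max\bigl\{P^{K-1/N}e^{-KR},\;P^Ke^{-NKR/(N-1)}\bigr\}.
$$

Apply Markov's inequality to $W^s$ and let $s\uparrow1$, as in Step 2.

*Upper bound.* Take $a,b>0$ with $N(K-1)a+(N-1)b=NK$. By (7), outage occurs if $\log(1+P|h_k|^2)$ is at most $aR$ for every $k<K$ and at most $bR$ for $k=K$. By (6),

$$
d(r)\le(K-1)(1-ar)^++(1-br)^+.
$$

By continuity this also holds for $a=0$.

If $NKr\le N-1$, take $a=0$, which gives $K(1-r)-Kr/(N-1)$. Otherwise take $b=1/r$. Then $a>0$, and the bound is $(K(1-r)-1/N)^+$. In both cases the bound is at most the stated maximum. ∎

## References

[1] S. Oveis Gharan, A. Bayesteh and A. K. Khandani, "Optimum diversity-multiplexing tradeoff in the multiple relays network," arXiv:0709.4506, 2007.

[2] S. Oveis Gharan, A. Bayesteh and A. K. Khandani, "On the diversity-multiplexing tradeoff in multiple-relay network," arXiv:0803.3117, 2008.

[3] K. Sreeram, S. Birenjith and P. V. Kumar, "Multi-hop cooperative wireless networks: Diversity multiplexing tradeoff and optimal code design," arXiv:0802.1888, 2008.

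[4] K. Sreeram, S. Birenjith and P. V. Kumar, "DMT of multi-hop cooperative networks," Parts I and II, arXiv:0808.0234 and arXiv:0808.0235, 2008.

[5] R. N. Krishnakumar, N. Naveen and P. V. Kumar, "Diversity multiplexing tradeoff of asynchronous cooperative relay networks," arXiv:0807.0204, 2008.

[6] S. Yang and J.-C. Belfiore, "Towards the optimal amplify-and-forward cooperative diversity scheme," *IEEE Trans. Inf. Theory* 53 (2007); arXiv:cs/0603123.

[7] L. Zheng and D. N. C. Tse, "Diversity and multiplexing: A fundamental tradeoff in multiple-antenna channels," *IEEE Trans. Inf. Theory* 49 (2003), 1073–1096.

[8] H. Chernoff, "A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations," *Ann. Math. Statist.* 23 (1952), 493–507.

[9] H. Al-Zubaidy, J. Liebeherr and A. Burchard, "A network calculus approach for the analysis of multi-hop fading channels," arXiv:1207.6630, 2012.

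[10] İ. E. Telatar, "Capacity of multi-antenna Gaussian channels," *European Trans. Telecommun.* 10 (1999), 585–595.

[11] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013.
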